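\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cT}{{\mathcal T}}
\DeclareMathOperator{\Aut}{Aut}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\def\labelenumi{\rm(\roman{enumi})}

\begin{document}
\title[Danielewski surfaces are $RR$-spaces]
{A Short Proof that Danielewski Surfaces are Rosay-Rudin Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tame sets, Danielewski surfaces, shears}

\begin{abstract}
Winkelmann proved that every Danielewski surface is an $RR$-space, so
that its tame discrete subsets behave like those of $\C^n$.

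We give a short proof. It uses one elementary inequality, five shears,
and interpolation by entire functions of one variable.
\end{abstract}
\maketitle

\section{Introduction}

Rosay and Rudin \cite{RR} discovered that the infinite discrete subsets
of $\C^n$, $n\ge2$, are not all alike. Some of them, the {\em tame} ones,
can be carried onto $\N\times\{0\}^{n-1}$ by a holomorphic automorphism,
and others cannot. On other manifolds there is a weak notion of tameness
\cite{W19} and a strong one \cite{AU19}, and in general the two differ.

Winkelmann \cite{W23} gave four axioms which force the two notions to
agree, and called a manifold satisfying them an {\em $RR$-space}.
Earlier work supplies $\C^n$ \cite{RR} and the character-free linear
algebraic groups \cite{WLAG} as examples. The main theorem of \cite{W23}
adds the Danielewski surfaces $xy=P(z)$. It is this theorem that we
reprove here (Theorem~\ref{main}), together with the other results of
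\cite{W23} on tame sets in these surfaces. We neither use nor reprove
the general consequences of the axioms.

The hard step is to move a sparse set so that one coordinate tends to
infinity along it. In \cite{W23} this rests on a theory of
``spreading families'' and on a Gaussian measure estimate, whose proof
takes four separate claims and a comparison of growth exponents.
We use instead the flow which fixes $x$ and sends $z$ to $z+tx^2$.
It moves $z$ at speed $|x|^2$, whereas a bound on $y$ confines $z$ to a
disc of radius $O(|x|)$. So for large $x$ the coordinate $y$ is small
only for a short time, and bounded $x$ is handled by compactness.
Four more shears then take the points, in any given order, to $(n,0,0)$.
The degree of $P$ plays no role.

The overall plan, a generic projection followed by shears, is not new.
The shear technique goes back to \cite{RR}. Generic projections of
sparse sets, with exceptional parameter sets of summable measure, are due
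to Winkelmann \cite{W08,W19,W23}. He also sweeps a compact set by a
compact family of shears in \cite{W19}, for another purpose, and uses a
disc estimate like ours for a model family on $\C^2$ in the appendix of
\cite{W23}. On the affine quadric, which is the case $\deg P=2$, Andrist
and Ugolini \cite{AU22} showed with three shears that a standard sequence
is strongly tame. Dvorsky \cite{Dv} recently proved the $RR$ property for
quotients of semisimple groups by connected reductive subgroups. He too
moves sparse sequences to a fixed one by unipotent and torus shears,
after a Haar measure estimate. His theorem includes the quadric, but not
the surfaces with $\deg P\ge3$, on which no complex Lie group acts
transitively (see \cite[\S7]{W23}).

\section{RR-Spaces}

\subsection{Tameness}
We write $\N=\{1,2,\dots\}$, and $\Aut(X)$ for the group of holomorphic
automorphisms of $X$. Discrete sets are understood to be closed.
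An {\em exhaustion function} is a continuous function $\rho:X\to\R^+$
with compact sublevel sets. A function $u$ is {\em proper on} a discrete
set $D$ if $\{p\in D:|u(p)|\le r\}$ is finite for every $r$.

An infinite discrete set $D\subset X$ is {\em strongly tame} if all
injections $D\to D$ extend to automorphisms of $X$. It is
{\em weakly tame} if, given an exhaustion function $\rho$ and
$\zeta:D\to\R^+$, some $\phi\in\Aut(X)$ satisfies
$\rho\circ\phi\ge\zeta$ on $D$.

\subsection{Axioms}

\begin{definition}[\cite{W23}]
A complex manifold $X$ is an {\em $RR$-space} if it carries a family
$\cT$ of infinite discrete subsets such that the following hold.
\begin{enumerate}[label={\rm(RR\arabic*)}]
\item For $D,D'\in\cT$, each injection $D\to D'$ is the restriction of an
automorphism of $X$.
\item For some exhaustion function $\rho$ and some unbounded sequence
$R_n>0$, the family $\cT$ contains every infinite set $D\subset X$ with
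\begin{equation}\label{sparse}
\#\{p\in D:\rho(p)\le R_n\}\le n\qquad\text{for all }n\in\N.
\end{equation}
\item $\cT$ is invariant under $\Aut(X)$.
\item Some non-zero complete holomorphic vector field on $X$ annihilates
a non-constant holomorphic function.
\end{enumerate}
\end{definition}

\subsection{The theorem}

\begin{theorem}[Winkelmann]\label{main}
If $P$ is a polynomial without multiple roots, then
\[
X=\{(x,y,z)\in\C^3:xy=P(z)\}
\]
is an $RR$-space.
\end{theorem}

We take for $\cT$ the family of all infinite discrete sets $D\subset X$
such that
\[
x\circ\phi\text{ is proper on $D$ for some }\phi\in\Aut(X).
\]
These are the $\pi$-tame sets of \cite{W19}, for $\pi=x$.

We assume that $P$ is non-constant, and translate $z$ so that $P(0)=0$.
The degenerate case of a non-zero constant is treated in the appendix.

\section{Preparations}

Since $P$ is non-constant, $|z|/(1+|P(z)|)$ is bounded on $\C$.
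Hence there is a constant $C\ge1$ with
\begin{equation}\label{ineq}
|z|\le C(1+|xy|)\qquad\text{on }X.
\end{equation}
In particular, bounds on $x$ and $y$ define a compact subset of $X$.

We use the involution $\iota(x,y,z)=(y,x,z)$ and the two standard flows
\begin{align*}
\alpha_t(x,y,z)&=\Bigl(x,\;y+\sum_{k\ge1}\frac{P^{(k)}(z)}{k!}\,t^kx^{k-1},
\;z+tx\Bigr),\\
\gamma_t(x,y,z)&=(e^tx,\;e^{-t}y,\;z)
\end{align*}
with $t\in\C$. Taylor's formula shows that $\alpha_t$ maps $X$ to $X$.
On the dense set $\{x\ne0\}$, where $(x,z)$ are coordinates, $\alpha_t$
is just $z\mapsto z+tx$. So it is indeed a flow.

Let $(\phi_t,u)$ be one of the pairs $(\alpha_t,x)$ and $(\gamma_t,z)$.
As $u$ is invariant under $\phi_t$, every entire function $h$ gives an
automorphism $p\mapsto\phi_{h(u(p))}(p)$, whose inverse comes from $-h$.
We call it an {\em $\alpha$-shear} or a {\em $\gamma$-shear}.

\begin{lemma}\label{shear}
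Let $p_n\in X$ satisfy $u(p_n)\to\infty$, and let $t_n\in\C$ depend only
on the value $u(p_n)$. Then some shear maps $p_n$ to $\phi_{t_n}(p_n)$
for all $n$.
\end{lemma}

\begin{proof}
Every function on a discrete subset of $\C$ extends to an entire function
\cite[Theorem~15.13]{Ru}. Choose $h$ with $h(u(p_n))=t_n$.
\end{proof}

\section{Projection method}

For $p=(x,y,z)$ put $\sigma_t(p)=\alpha_{tx}(p)$. This is a flow of
$\alpha$-shears. It fixes $x$ and replaces $z$ by $z+tx^2$.
For $n\in\N$ define
\[
L_n=\{p\in X:|x|\le 8Cn^3,\ |y|\le n\},\qquad
K_n=\bigcup_{0\le t\le1}\sigma_{-t}(L_n).
\]
The set $L_n$ is compact by \eqref{ineq}, and $K_n$ is compact as a
continuous image of $[0,1]\times L_n$.

\begin{lemma}\label{interval}
If $p\in X\setminus K_n$, then the set of $t\in[0,1]$ with
$|y(\sigma_t(p))|\le n$ lies in an interval of length $1/(2n^2)$.
\end{lemma}

\begin{proof}
Write $p=(x,y,z)$ and let $t$ be in this set. We have
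$\sigma_t(p)\notin L_n$, and therefore $|x|>8Cn^3$.
Inequality \eqref{ineq} at the point $\sigma_t(p)$ gives
\[
|z+tx^2|\le C(1+n|x|)\le 2Cn|x|.
\]
Thus $|t+z/x^2|\le 2Cn/|x|<1/(4n^2)$.
\end{proof}

\begin{proposition}\label{threshold}
Let $\rho$ be any exhaustion function on $X$, and put
$R_n=n+\max_{K_n}\rho$. Then every infinite set $D\subset X$ satisfying
\eqref{sparse} belongs to $\cT$.
\end{proposition}

\begin{proof}
Since $R_n\to\infty$, each sublevel set of $\rho$ meets $D$ in a finite
set. So $D$ is discrete, and we may list its points as
$p_0,p_1,p_2,\dots$ in order of non-decreasing $\rho$.
For $n\ge1$ condition \eqref{sparse} gives $\rho(p_n)>R_n$, and hence
$p_n\notin K_n$.

Apply Lemma~\ref{interval} to each $p_n$, $n\ge1$. The resulting
intervals have total length $\sum 1/(2n^2)<1$, so some $t\in[0,1]$ lies
in none of them. Then $|y(\sigma_t(p_n))|>n$ for all $n\ge1$.
Thus $x\circ\iota\circ\sigma_t$ is proper on $D$.
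\end{proof}

\section{Danielewski surfaces}

\begin{proposition}\label{normal}
Let $(p_n)_{n\in\N}$ be distinct points of $X$ with $x(p_n)\to\infty$.
Then some $\psi\in\Aut(X)$ satisfies $\psi(p_n)=(n,0,0)$ for all $n$.
\end{proposition}

\begin{proof}
We use Lemma~\ref{shear} four times. After each step the new points are
again called $p_n=(x_n,y_n,z_n)$. Note that as long as $x_n\to\infty$,
each fiber of $x$ contains only finitely many of them.

{\em Step 1: we make all $x_n$ non-zero, keeping $x_n\to\infty$.}
For each $p=(x,y,z)\in X$ the polynomial $t\mapsto y(\alpha_t(p))$ is
non-constant. Indeed, for $x\ne0$ it equals $P(z+tx)/x$. For $x=0$ it
equals $y+tP'(z)$, and then $z$ is a root of $P$, so $P'(z)\neq0$.
An $\alpha$-shear with a large enough time on each fiber therefore
achieves $|y_n|>n$ for all $n$. Now apply $\iota$.

{\em Step 2: we make the $z_n$ distinct, with $z_n\to\infty$.}
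On a fiber $\{x=c\}$ with $c\ne0$ the function $z$ is injective, and
$\alpha_t$ adds $tc$ to it. Go through the fibers containing our points
one at a time. On each, take $t$ so large that the new values satisfy
$|z_n|>n$ and differ from the finitely many values obtained on earlier
fibers. One $\alpha$-shear realizes all these choices, and it does not
change the $x_n$.

{\em Step 3.} By Step 2, a $\gamma$-shear can have an arbitrary time
$t_n$ at $p_n$. Choose $t_n$ with $e^{t_n}=n/x_n$. Now $x_n=n$.

{\em Step 4.} An $\alpha$-shear with time $-z_n/n$ at $p_n$ gives
$z_n=0$, and so $y_n=P(0)/n=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $D=\{p_n:n\in\N\}$ and $D'$ belong to $\cT$, and let $f:D\to D'$ be
injective. By the definition of $\cT$, each of the sequences $(p_n)$ and
$(f(p_n))$ satisfies the hypothesis of Proposition~\ref{normal} after an
automorphism. So there are $\psi,\psi'\in\Aut(X)$ with
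\[
\psi(p_n)=(n,0,0)=\psi'(f(p_n))\qquad\text{for all }n.
\]
Then $(\psi')^{-1}\circ\psi$ extends $f$, which proves (RR1).

Axiom (RR2) is Proposition~\ref{threshold}, for instance with
$\rho=1+|x|+|y|+|z|$. Axiom (RR3) is built into the definition of $\cT$.
For (RR4) take the generator $x\partial_x-y\partial_y$ of $\gamma_t$ and
the function $z$.
\end{proof}

The descriptions of tame sets given in \cite[\S7]{W23} follow directly,
without the theory of flexible varieties.

\begin{corollary}\label{equiv}
For an infinite discrete set $D\subset X$ the following are equivalent:
\begin{enumerate}
\item $D\in\cT$.
\item $D$ is strongly tame.
\item $D$ is weakly tame.
\item An automorphism maps $D$ onto $\{(n,0,0):n\in\N\}$.
\item An automorphism maps $D$ into an algebraic curve isomorphic to $\C$.
\item An automorphism maps $D$ into an orbit of an algebraic
$(\C,+)$-action.
\end{enumerate}
\end{corollary}

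\begin{proof}
Write $D=\{p_n:n\in\N\}$. Axiom (RR1) gives (i)$\Rightarrow$(ii).
For (ii)$\Rightarrow$(iii), extend an injection $f:D\to D$ chosen so that
$\rho\circ f\ge\zeta$. For (iii)$\Rightarrow$(i), choose $\phi$ with
$\rho(\phi(p_n))>R_n$ for all $n$. The $R_n$ increase, so $\phi(D)$
satisfies \eqref{sparse}, and Proposition~\ref{threshold} applies.

Proposition~\ref{normal} gives (i)$\Rightarrow$(iv). The line
$\{y=z=0\}$ is an orbit of $\iota\circ\alpha_t\circ\iota$, so (iv)
implies (v) and (vi). Under either (v) or (vi) we have
$\phi(p_n)=c(t_n)$ for some $\phi\in\Aut(X)$, some polynomial map
$c:\C\to X$ and some $t_n\in\C$. Discreteness forces $t_n\to\infty$.
Since $(x,y):X\to\C^2$ has finite fibers, one of the polynomials
$x\circ c$ and $y\circ c$ is non-constant. Hence $x$ or $y=x\circ\iota$
is proper on $\phi(D)$, and (i) holds.
\end{proof}

\section{Unions of tame sets}

The next statement, and the splitting which proves it, are from
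\cite[\S8]{W23}.

\begin{corollary}
Each infinite discrete set $D\subset X$ is a union of two members of
$\cT$.
\end{corollary}

\begin{proof}
Let $D_1=\{p\in D:|x|\ge|y|\}$ and $D_2=D\setminus D_1$.
By \eqref{ineq}, $x$ is proper on $D_1$ and $y$ is proper on $D_2$.
This suffices if both sets are infinite. Otherwise $x$ or $y$ is proper
on all of $D$, and any splitting of $D$ into two infinite sets will do.
\end{proof}

\section{Appendix}

We prove Theorem~\ref{main} when $P=c$ is a non-zero constant, so that
$X\simeq\C^*\times\C$. Now $x$ never vanishes, and Step 1 of
Proposition~\ref{normal} is not needed. Steps 2--4 take $p_n$ to
$(n,c/n,0)$. So (RR1), (RR3) and (RR4) follow as before.

For (RR2) put $w=x+y$ and use
\[
\sigma_t(x,y,z)=(x,y,z+tw),\qquad
L_n=\{p\in X:|w|\le4n^3,\ |z|\le n\}.
\]
The set $L_n$ is compact, because $x$ and $y$ are the roots of
$T^2-wT+c$. Define $K_n$ and $R_n$ as before. If $p\notin K_n$,
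$t\in[0,1]$ and $|z+tw|\le n$, then $|w|>4n^3$, and hence
$|t+z/w|<1/(4n^2)$. The proof of Proposition~\ref{threshold} now shows
that for every infinite $D$ satisfying \eqref{sparse} there is a $t$ such
that $z$ is proper on $\sigma_t(D)=\{q_n:n\in\N\}$. A $\gamma$-shear
with a large enough positive time on each fiber of $z$ then moves every
$q_n$ into $\{|x|>n\}$. Thus $D\in\cT$.\qed

\begin{thebibliography}{WLAG}

\bibitem[AU19]{AU19}
R.~B. Andrist and R.~Ugolini, {\em A new notion of tameness},
arXiv:1803.07862.

\bibitem[AU22]{AU22}
R.~B. Andrist and R.~Ugolini, {\em Tame sets in homogeneous spaces},
arXiv:2203.11350.

\bibitem[Dv]{Dv}
A.~Dvorsky, {\em Tame discrete sets on affine semisimple homogeneous
spaces}, arXiv:2610.05479.

\bibitem[RR]{RR}
J.-P. Rosay and W.~Rudin, {\em Holomorphic maps from $\C^n$ to $\C^n$},
Trans. Amer. Math. Soc. {\bf 310} (1988), 47--86.

\bibitem[Ru]{Ru}
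W.~Rudin, {\em Real and complex analysis}, 3rd ed., McGraw-Hill, 1987.

\bibitem[W08]{W08}
J.~Winkelmann, {\em On tameness and growth conditions},
Doc. Math. {\bf 13} (2008), 97--101.

\bibitem[W19]{W19}
J.~Winkelmann, {\em Tame discrete subsets in Stein manifolds},
J. Aust. Math. Soc. {\bf 107} (2019), 110--132.

\bibitem[WLAG]{WLAG}
J.~Winkelmann, {\em Tame discrete sets in algebraic groups},
arXiv:1901.08952.

\bibitem[W23]{W23}
J.~Winkelmann, {\em Rosay-Rudin-spaces, tame sets and Danielewski
surfaces}, arXiv preprint, September 2023.

\end{thebibliography}
\end{document}
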